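\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\title[]{Exponential Sums and Integrable Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a half-page proof of Steinerberger's refinement of Montgomery's Lemma, in all
dimensions and with the logarithmic factors. Its simplest case says that all
$x_1,\dots,x_N\in\mathbb{T}^2$ and $X\geq 0$ satisfy
$$\sum_{\|k\|\leq X}\left|\sum_{n=1}^{N}e^{2\pi i\langle k,x_n\rangle}\right|^2
\gtrsim\sum_{i,j=1}^{N}\frac{X^2}{1+X^4\|x_i-x_j\|^4}.$$
The proof expands one square and applies the triangle inequality. It uses nothing
about the kernel on the right except summability. Together with an equally short upper
bound, it shows that for $X\geq1$ the exponential sum is comparable to the energy of
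any bounded, positive, radially decreasing, integrable kernel at scale $1/X$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Given points $x_1,\dots,x_N$ in $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$, not
necessarily distinct, write $e(t)=e^{2\pi it}$ and
$$S(k)=\sum_{n=1}^{N}e(\langle k,x_n\rangle),\qquad k\in\mathbb{Z}^d.$$
Many lower bounds in the theory of irregularities of distribution come from the
following estimate, which extends a one-dimensional result of Cassels \cite{cassels}.

\begin{lem}[Montgomery {\cite[Chapter 5]{mont}}]
If $d=2$ and $X_1,X_2>0$, then
$$\sum_{|k_1|\leq X_1,\ |k_2|\leq X_2}|S(k)|^2\geq NX_1X_2.$$
\end{lem}

The right-hand side does not depend on where the points are. Steinerberger
\cite{stein} replaced it, up to a constant, by an energy that grows when the points
cluster. This note gives a simpler proof of his theorem. None of the results quoted in
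the introduction is used in the proofs.

We identify a difference $x_i-x_j$ with its representative in $[-1/2,1/2)^d$ and
denote the coordinates of that representative by $x_{i,m}-x_{j,m}$. The norm
$\|\cdot\|$ is Euclidean, so $\|x_i-x_j\|$ is the distance on the torus. Pairs $(i,j)$
are ordered, and $i=j$ is allowed.

\subsection{The result.}
The statement to be proved is the following, \cite[Theorems 3 and 1]{stein}.

\begin{thm}[Steinerberger]\label{main}
For all $x_1,\dots,x_N\in\mathbb{T}^d$ and $X_1,\dots,X_d>0$,
\begin{equation}\label{box}
\sum_{\substack{k\in\mathbb{Z}^d\\ |k_m|\leq X_m}}|S(k)|^2\gtrsim_d
\sum_{i,j=1}^{N}\prod_{m=1}^{d}
\frac{X_m\log(e+X_m|x_{i,m}-x_{j,m}|)}{1+X_m^2(x_{i,m}-x_{j,m})^2}.
\end{equation}
If $d=2$, then for all $X\geq0$,
\begin{equation}\label{ball}
\sum_{\|k\|\leq X}|S(k)|^2\gtrsim\sum_{i,j=1}^{N}\frac{X^2}{1+X^4\|x_i-x_j\|^4}.
\end{equation}
\end{thm}

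We have corrected a misprint: the arXiv statement of \cite[Theorem 3]{stein} has $N$
in place of $X_m$ inside the logarithm. The proof given there yields \eqref{box}, and
the version with $N$ is false. Indeed, take all $X_m=1$ and $x_n=(n/N,0,\dots,0)$ with
$N$ large. The left-hand side is at most $3^dN^2$. About half of the pairs are at
distance at least $1/4$, so the right-hand side would be $\gtrsim N^2\log N$.

The proof in \cite{stein} averages Fej\'er kernels over their degree. It then bounds
the average from below at every point, by cutting the sum $\sum_k\sin^2(\pi kx)/k$ into
blocks. Bilyk, Dai \& Steinerberger \cite{bds} proved an analogue on the sphere. They
avoid the oscillating sum by averaging twice, with a pointwise estimate after each
round. These are the only proofs of such logarithmic bounds that we know of, and in
both the work lies in producing a polynomial with a prescribed tail. The proof below
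has no averaging over degrees, no tail estimate and no case distinction, and it does
not need the closed form of the Fej\'er kernel.

\subsection{Lower and Upper Bounds.}
Since the argument ignores the shape of the kernel, we state it for an arbitrary one.
Both parts of Theorem \ref{main} are special cases.

\begin{thm}\label{lower}
Let $X_1,\dots,X_d>0$, let $D=\operatorname{diag}(X_1,\dots,X_d)$, and let
$w:\mathbb{R}^d\to[0,\infty)$ satisfy
$$W=\sum_{\nu\in\mathbb{Z}^d}\ \sup_{\nu+[0,1)^d}w<\infty.$$
Then, for all $x_1,\dots,x_N\in\mathbb{T}^d$,
$$X_1\cdots X_d\sum_{i,j=1}^{N}w\big(D(x_i-x_j)\big)
\leq4(6d)^d\,W\sum_{\|D^{-1}k\|\leq1}|S(k)|^2.$$
\end{thm}

In the opposite direction it is enough to count close pairs. The next bound is a
version of Gallagher's lemma \cite[Lemma 1]{gallagher}, and its proof follows his.

\begin{thm}\label{upper}
For all $x_1,\dots,x_N\in\mathbb{T}^d$ and $X\geq1$,
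$$\sum_{\|k\|\leq X}|S(k)|^2\lesssim_d X^d\,\#\left\{(i,j):\|x_i-x_j\|\leq1/X\right\}.$$
\end{thm}

For every $c>0$, the right-hand side is at most
$e^c\sum_{i,j}X^de^{-cX^2\|x_i-x_j\|^2}$. This recovers the Gaussian upper bound
\cite[Theorem 4]{stein}, which was obtained from heat kernel estimates (see also Lu \&
Steinerberger \cite{lu}).

\subsection{Riesz energies.}
In \cite{stein} the two bounds are shown to match for well-separated points and
$X\gtrsim N^{1/d}$. In fact they match for all point sets.

\begin{corollary}\label{equiv}
Let $f:[0,\infty)\to(0,\infty)$ be nonincreasing. If
$\int_0^\infty f(r)r^{d-1}dr<\infty$, then for all $x_1,\dots,x_N\in\mathbb{T}^d$ and
$X\geq1$,
$$\sum_{\|k\|\leq X}|S(k)|^2\sim_{d,f}\sum_{i,j=1}^{N}X^df(X\|x_i-x_j\|).$$
If the integral diverges, then the inequality $\gtrsim_{d,f}$ fails.
\end{corollary}

Thus the exponent $4$ in \eqref{ball} can be lowered to any $s>2$, but not to $2$. At
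the exponent $2$ we recover \cite[Theorem 2]{stein}, with a standard integration of the
pair count in place of the induction on scales used there.

\begin{corollary}[Steinerberger]\label{riesz}
For all $x_1,\dots,x_N\in\mathbb{T}^2$,
$$\sum_{i\neq j}\frac{1}{1+N\|x_i-x_j\|^2}\gtrsim N\log N.$$
\end{corollary}

\section{Proof of Theorem \ref{main} and Theorem \ref{lower}}

\subsection{The Idea.}
Montgomery sums a nonnegative trigonometric polynomial with a peak at the origin over
all differences $x_i-x_j$. This bounds the number of differences under the peak. Moving
the peak to another point only multiplies each $|S(k)|^2$ by a number of modulus one.
The same bound therefore holds for the number of differences in \emph{every} box with
sides $1/X_1,\dots,1/X_d$, and it remains to add up the boxes.

The ingredients are classical. The squared polynomial goes back to Siegel
\cite{siegel}; see Brandolini \& Travaglini \cite{bt} for its use in Montgomery's Lemma.
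Translating a kernel against nonnegative coefficients is the device behind Wiener's
inequality for positive definite functions \cite{shapiro,gt} and the majorant principle
of \cite[Chapter 7]{mont}. Mean squares are compared with counts of close pairs in the
double large sieve of Bombieri \& Iwaniec \cite{bi}. On manifolds, Brandolini, Gariboldi
\& Gigante \cite{bgg} bound the spectral sum from below by the squared masses of small
cells, and use those masses to control rapidly decaying error kernels. Our contribution
is the observation that translation alone gives all of Theorem \ref{main}.

\subsection{The proof.}
\begin{proof}[Proof of Theorem \ref{lower}]
Put
$$E=\sum_{\|D^{-1}k\|\leq1}|S(k)|^2,\qquad
A=\left\{a\in\mathbb{Z}^d:0\leq a_m\leq\frac{X_m}{6d}\ \text{ for all }m\right\}.$$
An interval $[0,t]$ contains more than $t$ integers, so
$\#A\geq(6d)^{-d}X_1\cdots X_d$. Also, $\|D^{-1}(a-b)\|\leq1$ for all $a,b\in A$.

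Fix $\nu\in\mathbb{Z}^d$, set $y=D^{-1}\nu$, and let $P_\nu$ be the number of pairs
$(i,j)$ with $D(x_i-x_j)\in\nu+[0,1)^d$. For such a pair, the $m$-th coordinate of
$x_i-x_j-y$ lies in $[0,1/X_m)$. Hence $0\leq\langle a,x_i-x_j-y\rangle\leq1/6$ for
every $a\in A$, and $e(\langle a,x_i-x_j-y\rangle)$ has real part at least $1/2$.
Therefore
\begin{align*}
\frac{(\#A)^2}{4}\,P_\nu
&\leq\sum_{i,j=1}^{N}\left|\sum_{a\in A}e(\langle a,x_i-x_j-y\rangle)\right|^2\\
&=\sum_{a,b\in A}e(\langle b-a,y\rangle)\,|S(a-b)|^2\ \leq\ \#A\cdot E.
\end{align*}
The equality comes from expanding the square. The last step is the triangle inequality:
for fixed $b$, the frequencies $a-b$ are distinct and all occur in $E$. Thus
$P_\nu\leq4E/\#A$ for every $\nu$, and
\[
\sum_{i,j=1}^{N}w\big(D(x_i-x_j)\big)
\leq\sum_{\nu\in\mathbb{Z}^d}P_\nu\sup_{\nu+[0,1)^d}w
\leq\frac{4WE}{\#A}\leq\frac{4(6d)^d\,WE}{X_1\cdots X_d}.\qedhere
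\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For \eqref{box}, apply Theorem \ref{lower} with
$$w(u)=\prod_{m=1}^{d}\frac{\log(e+|u_m|)}{1+u_m^2},\qquad\text{for which}\qquad
W\leq\left(2\sum_{\ell=0}^{\infty}\frac{\log(e+\ell+1)}{1+\ell^2}\right)^d<\infty,$$
and note that $\|D^{-1}k\|\leq1$ implies $|k_m|\leq X_m$ for all $m$. Inequality
\eqref{ball} is trivial for $X=0$. For $X>0$, take $X_1=X_2=X$ and
$w(u)=(1+\|u\|^4)^{-1}$, for which
$W\lesssim\sum_{\nu\in\mathbb{Z}^2}(1+\|\nu\|)^{-4}<\infty$.
\end{proof}

\section{Proof of Theorem \ref{upper} and the Corollaries}

\subsection{Proof of Theorem \ref{upper}.}
\begin{proof}
Let $B\subset\mathbb{T}^d$ be the ball of radius $1/(6X)$ about the origin, with
indicator function $\chi_B$ and volume $|B|\sim_dX^{-d}$. If $\|k\|\leq X$, then
$|\langle k,x\rangle|\leq1/6$ on $B$, so
$\operatorname{Re}\widehat{\chi_B}(k)\geq|B|/2$. The function
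$g(x)=\sum_n\chi_B(x-x_n)$ has Fourier coefficients
$\widehat{\chi_B}(k)\overline{S(k)}$, and Bessel's inequality gives
$$\frac{|B|^2}{4}\sum_{\|k\|\leq X}|S(k)|^2\leq\int_{\mathbb{T}^d}g^2\,dx
=\sum_{i,j=1}^{N}\big|(x_i+B)\cap(x_j+B)\big|.$$
Each term on the right is at most $|B|$ and vanishes if $\|x_i-x_j\|>1/X$.
\end{proof}

\subsection{Proof of Corollary \ref{equiv}.}
\begin{proof}
The inequality $\lesssim$ follows from Theorem \ref{upper}, because $f\geq f(1)>0$ on
$[0,1]$. If the integral converges, then $\gtrsim$ follows from Theorem \ref{lower} with
all $X_m=X$ and $w(u)=f(\|u\|)$. Indeed, a unit cube has diameter $\sqrt d$, so
$$W\leq\int_{\mathbb{R}^d}f\big(\max\{\|u\|-\sqrt d,0\}\big)\,du<\infty.$$

Conversely, suppose that the energy is always at most $C$ times the exponential sum.
Average this inequality over independent, uniformly distributed points. The mean of
$|S(k)|^2$ is $N$ for $k\neq0$, so discarding the diagonal terms of the energy gives
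$$N(N-1)\int_{[-X/2,X/2]^d}f(\|u\|)\,du\leq C\left(N^2+(2X+1)^dN\right).$$
Divide by $N^2$, let $N\to\infty$ and then let $X\to\infty$ to obtain
$\int_{\mathbb{R}^d}f(\|u\|)\,du\leq C$.
\end{proof}

\subsection{Proof of Corollary \ref{riesz}.}
\begin{proof}
Let $P(r)$ be the number of pairs with $\|x_i-x_j\|\leq r$. Keeping only the term $k=0$
in Theorem \ref{upper} shows that $P(r)\gtrsim N^2r^2$ for $0<r\leq1$. Hence
$$\sum_{i,j=1}^{N}\frac{1}{1+N\|x_i-x_j\|^2}
=\int_0^\infty\frac{2Nr\,P(r)}{(1+Nr^2)^2}\,dr
\gtrsim N\int_{N^{-1/2}}^{1}\frac{dr}{r}=\frac{N\log N}{2}.$$
The diagonal contributes $N$, so the claim follows once $N$ exceeds an absolute
constant. For the remaining $N\geq2$ it suffices that every term is at least $1/(1+N)$,
and for $N=1$ both sides vanish.
\end{proof}

\end{document}
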